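\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\SBH}{S_{\rm BH}}
\newcommand{\Fq}{\mathbb F}

\title{\bf Entanglement threads and their perfect-tensor states\\ in AdS$_3$ wormholes of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the entanglement thread description of the planar BTZ black hole to time-symmetric vacuum wormholes of AdS$_3$ gravity with any genus and any number of boundaries. We derive the flux function of every homotopy class of threads and resum all classes into the electrostatic response of the bulk slice. With two or more compact boundaries, counting thread endpoints cannot reproduce even the single-interval entropies, and for the spherical BTZ black hole we find the smallest possible error. We then prove that perfect-type entanglement repairs this failure. Qutrit threads, coupled at crossings by one fixed four-qutrit perfect tensor, reproduce the Ryu--Takayanagi entropies of all unions of given boundary regions, with an error that stays bounded as the central charge grows. Conversely, in the spherical BTZ black hole the number of couplings between traversing and internal threads must be at least of the order of the Bekenstein--Hawking entropy.
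\end{abstract}

\tableofcontents

\section{Introduction}

The picture we wish to extend is easiest to state in the vacuum of a holographic CFT$_2$. Divide the boundary into elementary regions $A_1,\dots,A_N$, and join $A_i$ to $A_j$ by threads of total flux $F_{ij}$. Require that the Ryu--Takayanagi (RT) entropy~\cite{RT} of each connected union $A$ be the flux leaving it:
\begin{equation}\label{end}
S(A)=F(A,A^c)\equiv\sum_{A_i\subset A,\ A_j\not\subset A}F_{ij}.
\end{equation}
We call this the \emph{endpoint prescription}. It fixes $F_{ij}$ to be half a conditional mutual information (CMI)~\cite{LSZ}, and the threads run along bulk geodesics~\cite{Lin25}.

Lin, Fang, Jin and Li~\cite{LFJL} carried this picture to the two-sided planar BTZ black hole, whose time slice is again the Poincar\'e disk. They obtained the flux function of the threads that traverse the wormhole. From the RT transition of one two-component region, they also argued that traversing and internal threads are entangled through a four-qutrit perfect tensor. They suggested taking quotients to reach the spherical BTZ black hole and multi-boundary wormholes, and left this open. The later studies~\cite{BCW,BW} develop the planar case and again list the compact black hole as an open problem. Tensor networks on geodesic threads were built in~\cite{WXZ}. There, perfect tensors give the entropy of connected regions in the vacuum, while general regions require random tensors of large bond dimension.

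We address both the flux and the state, for all topologies.
\begin{enumerate}
\item With two or more compact boundaries, \eqref{end} has no solution on fine partitions. For the spherical BTZ black hole with horizon length $\ell$, the best approximation misses by $\frac c6\ln\frac{2}{1+e^{-\ell}}$ (Result~\ref{r1}).
\item The geodesic threads have a closed-form flux function in each homotopy class. The formula of~\cite{LFJL} is the case of zero distance between the two horizons (Result~\ref{r2}). The sum over classes solves a Dirichlet problem and determines the wormhole (Result~\ref{r3}).
\item These threads, coupled only by the qutrit tensor of~\cite{LFJL}, reproduce the entropies of all $2^N$ unions of elementary regions up to $O(c^0)$, in every RT phase (Result~\ref{r4}). This is our main result.
\item The coupling between traversing and internal threads is necessary, and it is extensive in the horizon entropy (Result~\ref{r5}).
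\end{enumerate}
Throughout, the bulk geometry is given and $S$ denotes its classical RT entropy.

Section~\ref{s2} reviews the background and proves the obstruction. Section~\ref{s3} computes the fluxes, and Section~\ref{s4} treats the quantum state. Section~\ref{s5} compares with earlier work, and Section~\ref{s6} concludes. The appendices prove the three lemmas behind the main result.

\section{Background Review and the Limits of Endpoint Counting}\label{s2}

\subsection{Thread Flux in Pure AdS and Planar BTZ}

We set the AdS radius to one and write $\kappa=c/6=1/4G_N$. In the upper half-plane a thread is labelled by its unordered pair of endpoints $\{x,y\}$. The half-CMI fluxes are the values of the measure
\begin{equation}\label{mu}
d\mu=\kappa\,\frac{dx\,dy}{(x-y)^2}.
\end{equation}
Let $n(\tau,\gamma)$ count the crossings of a thread $\tau$ with a curve $\gamma$ of length $|\gamma|$. The Crofton formula~\cite{Czech,LLWZ} reads
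\begin{equation}\label{crofton}
\int n(\tau,\gamma)\,d\mu(\tau)=\kappa|\gamma| .
\end{equation}

It is classical that \eqref{crofton} characterizes $\mu$. Consider a convex quadrilateral $p_1p_2p_3p_4$ with distances $d_{ij}$. Applying \eqref{crofton} to the diagonals and two sides shows that the geodesics separating $p_2,p_3$ from $p_1,p_4$ have flux $\frac\kappa2(d_{13}+d_{24}-d_{23}-d_{14})$. As the vertices go to the boundary this becomes the half-CMI.

For the planar BTZ black hole, let $\phi$ be arc length along the horizon. The flux found in~\cite{LFJL} between $[\phi_1,\phi_2]$ on one boundary and $[\phi_1',\phi_2']$ on the other is
\begin{equation}\label{planar}
F=\kappa\ln\frac{\cosh\frac{\phi_1-\phi_2'}2\,\cosh\frac{\phi_2-\phi_1'}2}{\cosh\frac{\phi_1-\phi_1'}2\,\cosh\frac{\phi_2-\phi_2'}2}.
\end{equation}

\subsection{Wormhole Slices}

A \emph{wormhole} is a connected, oriented, smooth hyperbolic surface $M=\mathbb H^2/\Gamma$ of finite topology, with $n\ge1$ funnels and no cusps~\cite{Brill,BHMMR}. The funnel ending on the boundary circle $U_i$ has metric
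\begin{equation}
ds^2=d\Theta^2+\cosh^2\Theta\,d\phi^2,\qquad \Theta\ge0,\quad \phi\sim\phi+\ell_i .
\end{equation}
Its horizon $h_i$ lies at $\Theta=0$. Cutting every funnel at $\Theta=r$ leaves a compact surface $M_r$ with convex boundary. For $A\subset\partial M_r$ we have $S(A)=\kappa\min|\gamma|$, where $\gamma$ runs over curve systems homologous to $A$ modulo 2.

We call the $\phi$-length of an interval its \emph{span}. The geodesic over an interval of span $a$ has length
\begin{equation}\label{s}
s(a)=2r+2\ln\sinh\frac a2+o(1),\qquad r\to\infty .
\end{equation}

The spherical BTZ black hole consists of two funnels glued along one horizon $h$ of length $\ell$. We call its boundaries $U$ and $D$, so that $S(U)=\SBH=\kappa\ell$. An interval on $U$ has entropy~\cite{HMRT}
\begin{equation}\label{btz}
S(a)=\kappa\min\{s(a),\ s(\ell-a)+\ell\}.
\end{equation}

\subsection{An Obstruction for Compact Boundaries}

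One might try to impose \eqref{end} on a wormhole directly. The entanglement plateau of~\cite{HMRT} prevents this.

\begin{result}\label{r1}
(a) Let $n\ge2$, let $U=U_1$ be divided into sufficiently short intervals, and let $r$ be large. No numbers $F_{ij}$, of either sign, satisfy \eqref{end} for all intervals on $U$ and for $U$ itself.

(b) In the spherical BTZ black hole, divide $U$ into $N$ equal intervals and require $F(U,D)=\SBH$. Minimize over $F\ge0$ the largest violation of \eqref{end} among intervals on $U$. As $r\to\infty$ and then $N\to\infty$, the minimum tends to $\kappa a_*(\ell)$, where
\begin{equation}\label{astar}
a_*(\ell)=\ln\frac2{1+e^{-\ell}} .
\end{equation}
\end{result}

\begin{proof}
(a) Let $D$ be the union of the other boundaries. For an elementary interval $A_i$ of span $a$, \eqref{end} gives
\begin{equation}\label{al}
2F(A_i,D)=S(A_i)+S(U)-S(U\setminus A_i).
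\end{equation}
The RT surfaces of $A_i$ and $U\setminus A_i$ each contain one arc joining the endpoints of $A_i$. Apart from the short arc, such an arc either reaches the horizon and has length at least $2r$, or stays in the funnel and has length at least $s(\ell_1-a)$. For small $a$, both bounds exceed $s(a)+\ell_1$. So both RT surfaces use the short arc, and
\[
S(A_i)=\kappa s(a),\qquad S(U\setminus A_i)=\kappa s(a)+S(U).
\]
Thus \eqref{al} vanishes for every $i$. Summing gives $F(U,D)=0$, whereas $S(U)>0$.

(b) For $a\le\ell/2$, equations \eqref{s} and \eqref{btz} give
\begin{equation}\label{eps}
S(a)-S(\ell-a)=\kappa\,[\,2a-\ell-2\epsilon(a)\,],\qquad
\epsilon(a)=\min\Big\{a,\ \ln\frac{1-e^{a-\ell}}{1-e^{-a}}\Big\}.
\end{equation}
Averaging $F$ over the $N$ rotations does not increase its largest error. After averaging, $F(A,D)=\kappa a$ for an interval of span $a$. Then \eqref{end} predicts $\kappa(2a-\ell)$ for the left side of \eqref{eps}, so one of the two entropies is missed by at least $\kappa\epsilon(a)$.

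To attain this bound, put $a_k=k\ell/N$ and
\[
G_k=\tfrac12\big[S(a_k)+S(\ell-a_k)-\kappa\ell\big]=G_{N-k},\qquad G_0=G_N=0 .
\]
Choose $F(A_i,D)=\kappa\ell/N$ and $F_{i,i+k}=G_k-\frac12(G_{k-1}+G_{k+1})$. For $2\le k\le N-2$ these are nonnegative because $S(a)$ is concave. For $k=1,N-1$ they are nonnegative because $r$ is large.

The flux from $k$ consecutive intervals to the rest of $U$ has second difference $-2F_{i,i+k}$ in $k$, and it vanishes at $k=0,N$. It therefore equals $G_k$. By \eqref{eps}, the errors at spans $a_k$ and $\ell-a_k$ have magnitude exactly $\kappa\epsilon(a_k)$.

Finally, the first entry in $\epsilon(a)$ increases and the second decreases. They agree at $a=a_*(\ell)$, which is therefore the maximum of $\epsilon$.
\end{proof}

We therefore define the threads by the local condition \eqref{crofton}, which survives the quotient. The entropies will come from their quantum state.

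\section{Thread Configurations from the Covering-Space Perspective}\label{s3}

\subsection{Basic Setup}

The measure \eqref{mu} is $\Gamma$-invariant, so it descends to the geodesics of $M$. Geometers call it the Liouville current~\cite{Bonahon}. Lifting $\gamma$ shows that \eqref{crofton} holds on $M$. Conversely, any geodesic configuration on $M$ obeying \eqref{crofton} lifts to one on $\mathbb H^2$, and so equals $\mu$. From now on, $F(A,B)$ is the $\mu$-measure of the threads joining $A$ to $B$.

The circles $U_i$ lift to disjoint open intervals of $\partial\mathbb H^2$. Their complement is the limit set of $\Gamma$, which has Lebesgue measure zero (see e.g.~\cite{Basmajian}). Almost every thread therefore has both ends on the boundary of $M$.

If the two lifted ends lie in the same interval, the thread stays in one funnel, and we call it \emph{internal}. Otherwise the two intervals subtend two lifted horizons. Their common perpendicular projects to an \emph{orthogeodesic} $\eta$ of length $d_\eta$, running from some $h_i$ to some $h_j$. It labels the homotopy class of the thread. The case $i=j$ is allowed, and describes threads that cross a horizon and return. The spherical BTZ black hole has a single such class, the \emph{traversing} threads, with $d=0$.

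\subsection{Computation and Results}

Fix a class $\eta$ and write $d=d_\eta$. Let $\phi,\phi'\in\mathbb R$ be the lifted boundary coordinates. We measure them from the two feet of $\eta$, increasing toward the same side of $\eta$. Define
\begin{equation}
W_d(\phi,\phi')=\cosh\frac d2\,\cosh\frac{\phi-\phi'}2+\sinh\frac d2\,\cosh\frac{\phi+\phi'}2 .
\end{equation}

\begin{result}\label{r2}
The threads of class $\eta$ have density $\kappa\,d\phi\,d\phi'/4W_d^2$. Their flux between $[\phi_1,\phi_2]$ and $[\phi_1',\phi_2']$ is
\begin{equation}\label{flux}
F_\eta=\kappa\ln\frac{W_d(\phi_1,\phi_2')\,W_d(\phi_2,\phi_1')}{W_d(\phi_1,\phi_1')\,W_d(\phi_2,\phi_2')} .
\end{equation}
For $d>0$ their total flux is $2\kappa\ln\coth(d/2)$. Summed over all classes, the horizon-crossing threads arrive at every boundary point with the thermal density $\kappa\,d\phi$.
\end{result}

\begin{proof}
Place the lifted horizons on the semicircles of radii $1$ and $e^d$ about the origin. Translation along them gives the boundary points $x=\tanh\frac\phi2$ and $y=e^d\coth\frac{\phi'}2$. Since
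\[
W_d=e^{d/2}\cosh\tfrac\phi2\cosh\tfrac{\phi'}2-e^{-d/2}\sinh\tfrac\phi2\sinh\tfrac{\phi'}2 ,
\]
substitution in \eqref{mu} gives
\[
d\mu=\frac{\kappa\,d\phi\,d\phi'}{4W_d^2}=-\kappa\,\partial_\phi\partial_{\phi'}\ln W_d\;d\phi\,d\phi' .
\]
Integrating over the rectangle proves \eqref{flux}. Integrating instead over all $|y|>e^d$ gives
\begin{equation}\label{dens}
\kappa\,\frac{2e^d\,dx}{e^{2d}-x^2}=\frac{\kappa\,d\phi}{\cosh d+\sinh d\cosh\phi}.
\end{equation}
The integral of \eqref{dens} over $|x|<1$ is $2\kappa\ln\coth(d/2)$.

The lifted intervals other than $(-1,1)$ fill $|y|>1$ up to a null set. The sum over all classes is therefore \eqref{dens} evaluated at $d=0$, which is $\kappa\,d\phi$.
\end{proof}

At $d=0$, \eqref{flux} reduces to \eqref{planar}. For any wormhole other than BTZ, the last statement of Result~\ref{r2} reads
\begin{equation}\label{sum}
\sum_\eta\sum_{k\in\mathbb Z}\frac1{\cosh d_\eta+\sinh d_\eta\cosh(\phi-\phi_\eta+k\ell_i)}=1 .
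\end{equation}
Here $\eta$ runs over the oriented orthogeodesics leaving $h_i$, with feet at $\phi_\eta$. Integrating around $U_i$ gives $\ell_i=\sum_\eta2\ln\coth(d_\eta/2)$, which is Basmajian's identity~\cite{Basmajian}. That identity is thus the decomposition of the horizon entropy into thread classes.

As a check, take the three-boundary wormhole of genus zero. The right-angled hexagon formula gives the length of the simple orthogeodesic from $h_1$ to $h_2$, and its class carries the flux
\begin{equation}
\kappa\ln\frac{\cosh\frac{\ell_3}2+\cosh\frac{\ell_1+\ell_2}2}{\cosh\frac{\ell_3}2+\cosh\frac{\ell_1-\ell_2}2}.
\end{equation}
When all three combinations $\ell_i+\ell_j-\ell_k$ are large, this approaches $\frac\kappa2(\ell_1+\ell_2-\ell_3)$. The three such classes then exhaust the sum rule, in agreement with the bipartite entanglement of hot wormholes~\cite{MMPR}.

In general infinitely many classes contribute, but they can be resummed. Regard $M$ as a compact Riemann surface with boundary. Let $u_A$ be the bounded harmonic function equal to $1$ on $A$ and $0$ on the rest of the boundary.

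\begin{result}\label{r3}
For boundary regions with disjoint closures, and for $i\neq j$,
\begin{equation}\label{dtn}
F(A,B)=\pi\kappa\int_B\partial_\nu u_A\,ds,\qquad
F(U_i,U_j)=-\pi\kappa\int_M\nabla u_{U_i}\cdot\nabla u_{U_j},
\end{equation}
where $\nu$ is the inward normal. The function $F$, without homotopy labels, determines $M$ up to isometry.
\end{result}

\begin{proof}
The lift of $u_A$ is a bounded harmonic function on the half-plane. The limit set is null, so its boundary values are almost everywhere the indicator of the full preimage $\tilde A$. The Poisson formula gives
\[
u_A(y+it)=\frac1\pi\int_{\tilde A}\frac{t\,dx}{(x-y)^2+t^2},\qquad
\partial_tu_A\big|_{t=0}=\frac1\pi\int_{\tilde A}\frac{dx}{(x-y)^2}
\]
for $y$ over $B$. Integrating $y$ over one lift of $B$ counts each thread from $A$ to $B$ once. This proves the first formula, and Green's identity gives the second.

Hence $F/\pi\kappa$ is, up to sign, the off-diagonal kernel of the Dirichlet-to-Neumann map. That map annihilates constants, so the same Poisson formula expresses it entirely through this kernel. By~\cite{LU}, the Dirichlet-to-Neumann map of a compact connected surface with boundary determines its conformal class. This class contains exactly one complete hyperbolic metric on the interior.
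\end{proof}

In physical terms, $F(A,B)/\pi\kappa$ is the current collected at $B$ when the slice is a uniform conducting sheet, $A$ is at unit potential, and the remaining boundary is grounded.

\subsection{The Spherical BTZ Black Hole}

Here the sum runs over the relative winding of the two ends. Define
\begin{align}
\mathcal C(a)&=\cosh\frac a2\,\prod_{k\ge1}(1+e^{a-k\ell})(1+e^{-a-k\ell}),\\
\mathcal S(a)&=\sinh\frac a2\,\prod_{k\ge1}\frac{(1-e^{a-k\ell})(1-e^{-a-k\ell})}{(1-e^{-k\ell})^2}.
\end{align}
Sum \eqref{planar} over $\phi'\to\phi'+k\ell$. In each term with $k\ne0$, factor the dominant exponential out of every hyperbolic function. These exponentials cancel in the ratio, leaving
\begin{equation}
F_{UD}=\kappa\ln\frac{\mathcal C(\phi_1-\phi_2')\,\mathcal C(\phi_2-\phi_1')}{\mathcal C(\phi_1-\phi_1')\,\mathcal C(\phi_2-\phi_2')} .
\end{equation}
Internal threads have density $\kappa/4\sinh^2\frac{\phi-\phi'}2$. For $[\phi_1,\phi_2]$ and $[\phi_3,\phi_4]$ on $U$, with $\phi_1<\phi_2<\phi_3<\phi_4<\phi_1+\ell$, the same summation gives
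\begin{equation}
F_{UU}=\kappa\ln\frac{\mathcal S(\phi_3-\phi_1)\,\mathcal S(\phi_4-\phi_2)}{\mathcal S(\phi_3-\phi_2)\,\mathcal S(\phi_4-\phi_1)} .
\end{equation}
The slice is conformal to a flat cylinder of circumference $\ell$ and height $\pi$. So \eqref{dtn} gives $F(U,D)=\kappa\ell=\SBH$, as it should.

\section{The Perfect-Tensor State of the Threads}\label{s4}

We now work in $M_r$, with every thread truncated at the cutoff. A \emph{thread network} is a finite family of threads, each carrying a qutrit and hence a flux $\ln3$. Each thread is a geodesic up to an arbitrarily small perturbation. We use this freedom to make all crossings transverse double points, and to let neighbouring threads cross.

A crossing is either \emph{uncoupled}, so that the threads pass without interacting, or \emph{coupled} by a four-leg tensor. Contracting and normalizing gives a state $\Psi$ on the thread endpoints, whose entropies we write as $S_\Psi$. The coupling proposed in~\cite{LFJL} is
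\begin{equation}\label{T}
|T\rangle=\frac13\sum_{u,v\in\Fq_3}|u,\ u+v,\ u-v,\ v\rangle ,
\end{equation}
with the first two legs on one thread and the last two on the other.

\subsection{One Perfect Tensor Suffices}

\begin{result}\label{r4}
Fix a wormhole, a cutoff $r$, and a partition of $\partial M_r$ into regions $A_1,\dots,A_N$, each a finite union of intervals and circles. There is a constant $C_0$ such that, for every $c$, some thread network has the following properties.
\begin{enumerate}
\item[(i)] Every coupled crossing carries the tensor \eqref{T}.
\item[(ii)] For all $i,j$, the number of threads joining $A_i$ to $A_j$, times $\ln3$, is within $C_0$ of $F(A_i,A_j)$.
\item[(iii)] For every union $A$ of the $A_i$,
\begin{equation}\label{main}
S(A)-C_0\le S_\Psi(A)\le S(A).
\end{equation}
\end{enumerate}
\end{result}

The proof groups the threads into \emph{cables} of $m=\max(N,3)$ parallel strands. A cable carries one qudit of dimension $q=3^m$, whose basis we label by the field $\Fq_q$. The cables form a graph, with a four-valent vertex at each crossing and a boundary leg at each cable end. Let ${\rm cut}(A)$ be the least number of edges or legs whose removal separates $A$ from $A^c$.

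\begin{lemma}\label{l1}
There is a constant $C_0$ such that, for every $c$, some family of nearly geodesic cables satisfies (ii) and, for all unions $A$,
\[
S(A)-C_0\le{\rm cut}(A)\ln q\le S(A).
\]
\end{lemma}

Let $T_q$ be the tensor \eqref{T} with $u,v$ summed over $\Fq_q$. A \emph{twist} on an edge is the gate $|z\rangle\mapsto|tz\rangle$ for some nonzero $t\in\Fq_q$.

\begin{lemma}\label{l2}
Take any finite four-valent graph whose boundary legs are grouped into $N$ regions, and put $T_q$ at every vertex. If $q=3^m\ge2^N$, the internal edges can be twisted so that $S_\Psi(A)={\rm cut}(A)\ln q$ exactly, for all unions $A$ at once.
\end{lemma}

The required $q$ does not depend on the size or topology of the graph. This is what keeps $C_0$ independent of $c$.

\begin{lemma}\label{l3}
For $m\ge3$, every gate $|z\rangle\mapsto|gz\rangle$ with $g\in GL_m(\Fq_3)$ is produced by a sequence of crossings of neighbouring strands, each uncoupled or coupled by \eqref{T}.
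\end{lemma}

The lemmas are proved in Appendices~\ref{aA}, \ref{aB} and \ref{aC}.

\begin{proof}[Proof of Result~\ref{r4}]
Take the cables of Lemma~\ref{l1} and the twists of Lemma~\ref{l2}. The resulting state satisfies (ii) and (iii). It remains to write it with qutrit tensors.

Choose a basis of $\Fq_q$ over $\Fq_3$. The coefficients in \eqref{T} lie in $\Fq_3$, so $T_q\propto T^{\otimes m}$. Where two cables cross, couple the $k$th strand of one to the $k$th strand of the other, and leave the other crossings uncoupled. Each twist is an element of $GL_m(\Fq_3)$, so Lemma~\ref{l3} realizes it inside the cable. Since the cables may be arbitrarily thin, all strands remain nearly geodesic.
\end{proof}

\subsection{The Coupling Across the Horizon Is Necessary}

Return to the spherical BTZ black hole. A \emph{comb} is a union of $K$ equally spaced intervals of equal span $a$ on $U$. Its period is $p=\ell/K$, and we take $K\ge\ell$ and $r$ large.

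We first find the RT surface of a comb or of its complement in $U$. Boundary length is submodular, so the intersection of two minimizing bulk regions is again minimizing. Intersecting the $K$ rotated copies of a minimizer gives a rotation-invariant one.

An arc in its boundary cannot have span greater than $p$, since it would cross its own rotated copy. It cannot have span $p$, since each endpoint belongs to only one arc. So the arcs all have span $a$ or all have span $p-a$, and homology decides whether $h$ is present. For a comb $A$ this gives
\[
S(A)=\kappa\min\{Ks(a),\,Ks(p-a)+\ell\},\qquad
S(U\setminus A)=\kappa\min\{Ks(a)+\ell,\,Ks(p-a)\}.
\]
By \eqref{s}, the first entries win when $a<a_*(p)$. Then
\begin{equation}\label{comb}
S(U\setminus A)=S(A)+\SBH,\qquad\text{that is,}\qquad I(A:D)=0 .
\end{equation}
Moreover $p\le1$, so
\begin{equation}\label{ap}
a_*(p)=\frac p2-\ln\cosh\frac p2>\frac p2-\frac{p^2}8>\frac p3 .
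\end{equation}

\begin{result}\label{r5}
(a) Divide $U$ into three interlaced combs $A_1,A_2,A_3$ with $a=p/3$. The tripartite information then takes the most negative value allowed by $S(D)=\SBH$:
\begin{equation}\label{i3}
I_3\equiv I(A_1:D)+I(A_2:D)-I(A_1A_2:D)=-2\SBH .
\end{equation}

(b) Let $A$ be a comb with $a=p/2-p^2/8$ and RT surface $\gamma_A$. Consider any thread network, with arbitrary tensors at its coupled crossings. Suppose that, up to $o(c)$, it reproduces $F(A,D)$, $F(U\setminus A,D)$, the crossing flux $\kappa|\gamma_A|$, and the entropy $S(U\setminus A)$. Then the number $g_U$ of coupled crossings between traversing threads and internal threads of $U$ obeys
\begin{equation}\label{gates}
g_U\ln3\ \ge\ \frac{\SBH}2\Big(1-\frac{\ell}{4K}\Big)-o(c).
\end{equation}
The same holds with $U$ and $D$ exchanged.
\end{result}

\begin{proof}
(a) By \eqref{comb} and \eqref{ap}, each $I(A_i:D)$ vanishes. Purity gives $I(A_1A_2:D)+I(A_3:D)=2S(D)$, which proves \eqref{i3}. In any state, $-I_3\le I(A_1A_2:D)\le2S(D)$.

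(b) A traversing thread meets $\gamma_A$ once if it ends in $A$, and otherwise not at all. By rotation symmetry $F(A,D)=\kappa Ka$. Internal threads of $D$ lie beyond the horizon, so they meet neither $\gamma_A$ nor the internal threads of $U$. The internal threads of $U$ therefore cross $\gamma_A$ with total flux $\kappa(|\gamma_A|-Ka)+o(c)$.

Colour black the endpoints in $U\setminus A$. Also colour black each coupled crossing of two internal threads of $U$ that lies outside the region between $A$ and $\gamma_A$. Colour all other endpoints and coupled crossings white. By the Schmidt rank bound, $S_\Psi(U\setminus A)/\ln3$ is at most the number of colour changes along the threads.

A traversing thread has one change if it ends in $U\setminus A$, and none otherwise. An internal thread of $D$ has none. An internal thread of $U$ has at most one change per crossing with $\gamma_A$, plus two per coupling to a traversing thread. Hence
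\[
S_\Psi(U\setminus A)\le\kappa(|\gamma_A|-Ka)+\kappa(\ell-Ka)+2g_U\ln3+o(c).
\]
By \eqref{comb}, the left side equals $\kappa(|\gamma_A|+\ell)+o(c)$. So $g_U\ln3\ge\kappa Ka-o(c)$, which is \eqref{gates}.
\end{proof}

If both sides are resolved into fine combs, part (b) requires nearly one coupling to an internal thread per traversing thread. Part (a) shows that the couplings in the network cannot all be reroutings. Rerouting leaves a product of Bell pairs, which has $I_3=0$, while one copy of \eqref{T} shared by the four parties has $I_3=-2\ln3$. As measured by $I_3$, the entire horizon entropy is of perfect type. In the configuration of~\cite{LFJL}, by comparison, $-I_3/2$ never exceeds $\kappa\ln2$.

\section{Connections with Previous Work}\label{s5}

\subsection{Connection with Bit Threads and Kinematic Space}

It was suggested in~\cite{Lin25,LFJL} that bit thread configurations~\cite{FH} are different ways of routing wires through one network of entanglement threads. Appendix~\ref{aB} gives this a precise role. Each conserved unit flow on the network contributes its own monomial to a determinant, and a maximal flow certifies the entropy of a region. We do not construct the smooth bit thread vector fields on the compact black hole that are discussed in~\cite{BCW,BW}.

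Geodesic measures on nontrivial backgrounds are not new. Kinematic spaces of wormholes were studied in~\cite{ZC}, and Crofton networks on more general manifolds in~\cite{GWZZ}. The toric kinematic space of~\cite{CCEZ} is a different object, whose points are bipartitions of the two boundaries. The total flux of a class and the integrated sum rule are Basmajian's~\cite{Basmajian}. Section~\ref{s3} adds the position-resolved flux function and its resummation, using classical potential theory.

\subsection{Connection with RT Phase Transitions and Partial Entanglement Entropy}

The RT transition of two intervals was described in~\cite{Lin23,LFJL} as a competition between two fluxes. This description extends to every region of every wormhole. Let $\gamma$ be homologous to $A$. A thread crosses $\gamma$ an odd number of times exactly when it joins $A$ to $A^c$. So \eqref{crofton} gives
\begin{equation}\label{comp}
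S(A)=F(A,A^c)+2\min_\gamma X(\gamma),\qquad X(\gamma)=\int\Big\lfloor\frac{n(\tau,\gamma)}2\Big\rfloor\,d\mu(\tau).
\end{equation}

Take an interval of span $a$ in the spherical BTZ black hole, and let $r\to\infty$. The geodesic over $A$ is crossed twice by the threads that leave $A$, wind, and return to $A$. Summing over windings gives
\begin{equation}
X_1(a)=\kappa\sum_{k\ge1}\ln\frac{\sinh^2\frac{k\ell}2}{\sinh\frac{k\ell-a}2\,\sinh\frac{k\ell+a}2}=\kappa\ln\frac{\sinh(a/2)}{\mathcal S(a)} .
\end{equation}
The competing surface is the horizon together with the geodesic over $U\setminus A$. It is crossed twice by the analogous winding threads and by the traversing threads that end in $U\setminus A$. Hence $X_2(a)=X_1(\ell-a)+\kappa(\ell-a)$.

Both terms are positive. In the planar case, the partial entanglement entropy of $A_i\subset A$ is the flux $F(A_i,A^c)$~\cite{LFJL}. On a compact boundary these fluxes add up to less than $S(A)$, and \eqref{comp} gives the deficit.

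\subsection{Connection with Holographic Tensor Networks}

For perfect tensors, the RT formula was proved in~\cite{HaPPY} for connected regions of simply connected planar networks of nonpositive curvature. The tripartite information of rectangular arrays of four-qutrit perfect tensors was computed in~\cite{HQRY}. Arbitrary regions are covered by random tensors~\cite{RTN,WXZ} and by twirled perfect tensors~\cite{Twirl}, in the limit of large bond dimension. Random stabilizer tensors give exact entropies with high probability once the bond dimension is large enough~\cite{RTN,AKC}.

Lemma~\ref{l2} is exact at a bond dimension fixed by the number of regions alone. Result~\ref{r4} uses a single tensor of bond dimension three, and only the number of threads grows with $c$.

Several ideas in the argument come from elsewhere. Dressing the edges of a perfect tensor network with local gates is the idea of~\cite{Twirl}. Making many determinants nonzero at once is the algebraic method of linear network coding~\cite{KM,HKM}. The use of finely divided regions in Result~\ref{r5} is in the spirit of~\cite{PP}.

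\section{Conclusion and Discussion}\label{s6}

We have found the thread fluxes of time-symmetric vacuum AdS$_3$ wormholes of arbitrary topology. With several compact boundaries, endpoint counting cannot give their entropies. The perfect-tensor coupling proposed in~\cite{LFJL} for one region of the planar black hole suffices for all regions of all these wormholes. In the spherical BTZ black hole, an extensive number of couplings between traversing and internal threads is also necessary.

The states of Result~\ref{r4} are models of the RT entropies. They are stabilizer states with flat entanglement spectra, so they do not reproduce the R\'enyi entropies of the CFT. The constant $C_0$ depends on the geometry, the cutoff and the partition. Our construction uses $O(c^2)$ couplings while the lower bound is of order $c$, and we have not determined the optimal number. Finally, Lemma~\ref{l2} holds on any four-valent graph, but Lemma~\ref{l1} relies on a two-dimensional slice. Time-dependent and higher-dimensional backgrounds need a replacement for that step.

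\appendix

\section{From the Thread Measure to Finitely Many Cables}\label{aA}

We prove Lemma~\ref{l1}. Write $\mu_0=\mu/\kappa$ for the measure on geodesic chords of $M_r$. It is independent of $c$, and it is finite by \eqref{crofton} applied to $\partial M_r$. Let $Q$ be the finite set of endpoints of the $A_i$. We discard the null set of chords that are infinite, tangent to the boundary, or end in $Q$.

Call a curve \emph{admissible} if it is a closed geodesic or a geodesic arc between points of $Q$. Only finitely many admissible curves lie below any given length. Let $L_0$ be the greatest length of the RT surface of a union of the $A_i$.

\paragraph{Step 1: long curves.}
Each geodesic segment of unit length in $M_r$ is crossed transversally, in its interior, by some chord. This remains true under small changes of the segment and the chord. The unit segments form a compact family. So there are finitely many nonempty open sets of chords $O_1,\dots,O_J$ such that each unit segment is crossed by every chord of some $O_j$.

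Choose $0<\delta\le1$ with $\mu_0(O_j)\ge\delta$ for all $j$, and an integer $\Lambda$ with $\delta\Lambda>L_0$. Let $\mathcal G$ be the finite set of admissible curves of length at most $\Lambda$.

\paragraph{Step 2: finitely many geodesics.}
We use Richter's theorem~\cite{Richter}: given finitely many integrable functions on a measure space, there is a finite positive combination of point masses with the same integrals. Apply it to $\mu_0$ and the following functions:
\begin{itemize}
\item $n(\cdot,\gamma)$ for each $\gamma\in\mathcal G$, which is integrable by \eqref{crofton};
\item the indicator of each $O_j$;
\item the indicator that a chord joins $A_i$ to $A_j$, for each pair $i,j$.
\end{itemize}
We obtain chords $\tau_\alpha$ and weights $w_\alpha>0$, all independent of $c$.

Put $\omega(\gamma)=\sum_\alpha w_\alpha n(\tau_\alpha,\gamma)$. Then $\omega(\gamma)=|\gamma|$ for $\gamma\in\mathcal G$. Any other admissible curve contains $\Lambda$ consecutive unit segments, so it has $\omega(\gamma)\ge\delta\Lambda>L_0$. Consequently, over systems of admissible curves homologous to $A$,
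\begin{equation}\label{om}
\kappa\min_\gamma\omega(\gamma)=S(A),
\end{equation}
and the RT surface attains the minimum.

\paragraph{Step 3: rounding.}
Place $n_\alpha=\lfloor\kappa w_\alpha/\ln q\rfloor$ cables along $\tau_\alpha$. With $C_1=\ln q/\min_\alpha w_\alpha$,
\begin{equation}\label{round}
(\kappa-C_1)\,w_\alpha\le n_\alpha\ln q\le\kappa w_\alpha .
\end{equation}
This gives (ii), with error at most $\ln q$ times the number of chords $\tau_\alpha$.

Perturb the cables into general position. Do this so slightly that no endpoint passes a point of $Q$, and no crossing number with one of the finitely many RT surfaces changes. Cutting along the RT surface of $A$ then gives ${\rm cut}(A)\ln q\le S(A)$.

\paragraph{Step 4: the lower bound.}
Sever the edges of a minimal cut. Take a thin neighbourhood of $A$ and of the part of the graph still attached to it, meeting $\partial M_r$ exactly in $A$. Its frontier is a curve system homologous to $A$, with endpoints in $Q$. It crosses the cables at most ${\rm cut}(A)$ times.

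Drop the contractible loops and straighten the other components to geodesics, obtaining an admissible system $\gamma$. In the universal cover, a geodesic meets only those lifts of $\tau_\alpha$ that separate its two ends, and it meets each of them once. Any homotopic curve must cross all these lifts, and also their perturbed copies. For closed curves this count is taken per period. Therefore
\[
{\rm cut}(A)\ge\sum_\alpha n_\alpha\,n(\tau_\alpha,\gamma).
\]
For $\kappa\ge C_1$, equations \eqref{om} and \eqref{round} now give ${\rm cut}(A)\ln q\ge S(A)-C_1L_0$. For $\kappa<C_1$ this inequality is trivial. \qed

\section{Exact Minimal Cuts from Twisted Perfect Tensors}\label{aB}

We prove Lemma~\ref{l2}, assuming $N\ge2$. A cable with no crossings is a maximally entangled pair and satisfies the claim by itself, so we omit such cables. Let the graph have $V$ vertices, $E$ internal edges and $b$ boundary legs, so that $4V=2E+b$. Here $|A|$ denotes the number of legs in $A$.

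\paragraph{Step 1: the state is a linear code.}
The tensor $T_q$ is the uniform superposition of the solutions of
\begin{equation}\label{check}
\begin{pmatrix}1&-1&0&1\\1&0&-1&-1\end{pmatrix}(z_1,z_2,z_3,z_4)^{\mathsf T}=0 .
\end{equation}
All six $2\times2$ minors of this matrix are nonzero in characteristic three.

Assign one variable to each leg and each internal edge. The variable of an internal edge $e$ enters at one end as $z_e$ and at the other as $t_ez_e$. The vertex equations form a system $Hz=0$ with $2V$ rows and $E+b$ columns.

The amplitude of a boundary configuration is proportional to the number of solutions extending it. So $\Psi$ is the uniform superposition over the linear space $\mathcal L$ of boundary values of solutions. Let $\mathcal L_A$ be its projection onto the legs in $A$. The Schmidt vectors of $\Psi$ have equal weights. They are labelled by $\mathcal L$ modulo the sum of its subspaces supported in $A$ and in $A^c$. Counting dimensions gives
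\begin{equation}\label{rank}
S_\Psi(A)=(\dim\mathcal L_A+\dim\mathcal L_{A^c}-\dim\mathcal L)\ln q .
\end{equation}

\paragraph{Step 2: determinants enumerate flows.}
For a set $J$ of $b/2$ legs, delete the corresponding columns of $H$. The remaining matrix is square, because $E+b/2=2V$. Call its determinant $\Delta_J(t)$. It has degree at most one in each $t_e$.

Write each internal column as the sum of its contributions at the two ends of the edge, and expand by multilinearity. Each term selects one end of every internal edge. It is nonzero exactly when every vertex receives two columns. In that case it equals, up to sign, a product of minors of \eqref{check} times $\prod t_e$, taken over the edges whose twisted end was selected. Different selections give different monomials, so no terms cancel.

Direct each internal edge away from its selected end, the legs in $J$ inward, and the other legs outward. We conclude that $\Delta_J$ is a nonzero polynomial if and only if there is an orientation with two incoming and two outgoing edges at each vertex, whose incoming legs are $J$.

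\paragraph{Step 3: a flow for each region.}
Let $k={\rm cut}(A)$. By Menger's theorem, the greatest number of edge-disjoint paths from $A$ to $A^c$ is $k$. Choose $k$ such paths and direct them away from $A$.

After their removal every vertex has even degree. The remaining edges therefore split into closed trails and trails between legs. By maximality, none of these trails joins $A$ to $A^c$. Direct each trail in either sense.

Every vertex now has two incoming and two outgoing edges. The set $J_A$ of incoming legs has size $b/2$ and satisfies
\begin{equation}\label{JA}
|J_A\cap A|=k+\frac{|A|-k}2=\frac{|A|+k}2 .
\end{equation}
By Step 2, $\Delta_{J_A}$ is a nonzero polynomial.

\paragraph{Step 4: all regions at once.}
The product of $\Delta_{J_A}$ over the $2^N-2$ nontrivial unions is a nonzero polynomial. Its degree in each variable is at most $2^N-2<q-1$. It is therefore nonzero at some point of $(\Fq_q\setminus\{0\})^E$. Take these values as the twists.

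Since $\Delta_{J_A}\ne0$, any values on $J_A$ extend to exactly one solution of $Hz=0$. Hence $\dim\mathcal L=b/2$ and $\dim\mathcal L_A\ge|J_A\cap A|$. Using \eqref{JA} for both $A$ and $A^c$ in \eqref{rank} gives
\[
\frac{S_\Psi(A)}{\ln q}\ge\frac{|A|+k}2+\frac{|A^c|+k}2-\frac b2=k .
\]
The reverse inequality is the Schmidt rank bound across a minimal cut. \qed

\section{Producing the Twists from the Qutrit Tensor}\label{aC}

We prove Lemma~\ref{l3}. Label the strands by their position in the cable. An uncoupled crossing of neighbours acts as the exchange $P$. A crossing coupled by \eqref{T} acts as $PR$, where over $\Fq_3$
\[
R=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad R^{-1}=-R .
\]
Since $GL_m(\Fq_3)$ is finite, the products of these gates form a subgroup. It contains all permutations, and it contains $R_{ij}$ for any pair of strands. It also contains all sign changes, because $RPR^{-1}={\rm diag}(1,-1)$. By Gaussian elimination, it remains to produce one elementary row addition.

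Work on three strands, and write $[v|f]$ for the map $z\mapsto z+v\,(f\cdot z)$. Conjugation by $g$ sends $[v|f]$ to $[gv|fg^{-1}]$. Start from $P_{23}=[(0,1,-1)|(0,-1,1)]$. Conjugating by $R_{12}$ gives $[(1,-1,-1)|(1,-1,1)]$. Conjugating further by ${\rm diag}(1,-1,-1)$, and then by $P_{23}$, gives in turn
\[
g_1=[(1,1,1)|(1,1,-1)],\qquad g_2=[(1,1,1)|(1,-1,1)] .
\]
Their product is $g_1g_2=[(1,1,1)|(0,-1,1)]$. Conjugating this by $R_{23}$ gives $[(1,-1,0)|(0,0,-1)]$. A last conjugation by $R_{12}$ gives $[(0,-1,0)|(0,0,-1)]$, which is the map $z_2\mapsto z_2+z_3$. \qed

\end{document}
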